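\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Cp}{{\mathbb C}_p}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\Fb}{\bar{\mathbb F}_p}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\be}{{\bf e}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Distinguished-root formulas beyond the Hasse domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
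Consider a hypersurface of degree $d$ in ${\mathbb P}^n$ over $\Fq$, where $n+1=d(\mu+1)$. When its Hasse invariant is nonzero, Adolphson and Sperber expressed the reciprocal root of $q$-ordinal $\mu$ of its zeta function by special values of $F(\Lambda)/F(\Lambda^p)$, for an $A$-hypergeometric series $F$. We determine exactly along which arcs the ratio $F(\Lambda)/F(\Lambda')$ continues into a residue class of finite height. We then show that the same product formula gives every reciprocal root of $q$-ordinal less than $\mu+1$. This holds for all primes, with no hypothesis on the Hasse invariant or on the singularities. The formula fails for a smooth cubic fourfold whose roots have $q$-ordinal $\mu+1$.
\end{abstract}
\maketitle

\section{Introduction}

The prototype of a $p$-adic analytic formula for an eigenvalue of Frobenius is Dwork's theorem on the Legendre family \cite{D}. The ratio $F(\Lambda)/F(\Lambda^p)$ formed from Gauss's series continues to the set where the Hasse invariant is a unit, and products of its values give the unit roots. Adolphson and Sperber \cite{AS1} proved such a theorem for generalized Calabi-Yau hypersurfaces, those whose degree divides the number of variables. Later work describes more roots at once: there are matrix formulas for several unit roots \cite{BV1,AS3} and formulas for all the roots of hyperkloosterman sums \cite{ASZ}. In each case the relevant part of the Newton polygon is as low as possible.

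Where the Hasse invariant vanishes, the roots can be reached by other means. For smooth fibers one has Dwork's deformation theory, which uses a full basis of solutions. The roots of slope less than $1$ are also governed by formal groups (Stienstra \cite{Sti}, Zhang \cite{Z}), whose characteristic polynomials in dimension one Vlasenko \cite{V} expressed as limits of quotients of determinants. Less is known about the ratio itself. For elliptic curves it extends part of the way into the supersingular discs if $\Lambda^p$ is replaced by the Deligne-Tate lifting of Frobenius (\cite[Sections 7--8]{D}; see also \cite{K,DS}). Beukers and Vlasenko \cite{BV3} constructed analogous liftings for certain Calabi-Yau families and Fu \cite{Fu} studied their fixed points, in both cases under Hasse-Witt conditions.

We show here that the formula of \cite{AS1}, with the same single series, survives the vanishing of the Hasse invariant. The idea is to treat the argument of the denominator as an independent variable, and to replace Teichm\"uller liftings by liftings to which the ratio can be continued.

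Let $p$ be any prime, $q=p^a$, $d\geq2$, and $n+1=d(\mu+1)$. Let $x^{{\bf a}_1},\dots,x^{{\bf a}_N}$ be all the monomials of degree $d$ in $x_0,\dots,x_n$, numbered so that ${\bf a}_1+\dots+{\bf a}_{\mu+1}=(1,\dots,1)$. For $0\neq\lambda\in\Fq^N$ let $X_\lambda\subseteq{\mathbb P}^n$ be the hypersurface $\sum_j\lambda_jx^{{\bf a}_j}=0$. Since the $\lambda_j$ may vanish, every hypersurface of degree $d$ occurs. Put
\[ P_\lambda(t)=\big(Z(X_\lambda/\Fq,t)(1-t)(1-qt)\cdots(1-q^{n-1}t)\big)^{(-1)^n}. \]
The $A$-hypergeometric series attached to this family is
\begin{equation}\label{F}
F(\Lambda)=\frac{1}{\Lambda_1\cdots\Lambda_{\mu+1}}\sum_l\frac{\prod_{j\leq\mu+1}(-1)^{l_j}(-l_j)!}{\prod_{j>\mu+1}l_j!}\,\Lambda^l,
\end{equation}
where $l\in\Z^N$ satisfies $\sum_jl_j{\bf a}_j=0$, $l_j\leq0$ for $j\leq\mu+1$, and $l_j\geq0$ otherwise. (In \cite{AS1} the letter $F$ denotes the sum alone. The monomial factor cancels in all products below.) The series converges and takes unit values on
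\[ {\mathcal D}=\{\xi\in\Cp^N\mid |\xi_j|=1\text{ for }j\leq\mu+1,\ |\xi_j|<1\text{ for }j>\mu+1\}. \]
We approximate it by the polynomials
\begin{equation}\label{H}
H_s(\Lambda)=\big((p^s-1)!\big)^{\mu+1}\sum_{\substack{\nu\in\N^N\\ \sum_j\nu_j{\bf a}_j=(p^s-1)(1,\dots,1)}}\frac{\Lambda^\nu}{\nu_1!\cdots\nu_N!},
\end{equation}
whose coefficients are $p$-integral (Lemma \ref{bH}). For $\lambda\in\Fb^N$ with Teichm\"uller lifting $\hat\lambda$, define the {\it height}
\[ h(\lambda)=\inf\{s\geq1\mid H_s(\hat\lambda)\not\equiv0\pmod{p^s}\}\in\{1,2,\dots,\infty\}. \]
The Hasse domain of \cite{AS1} is the set where $h(\lambda)=1$.

For $h<\infty$ let $\cT_h$ be the set of pairs $(\xi,\xi')$ of points of the closed unit polydisc of $\Cp^N$ such that $\xi$ reduces to a point of height $h$ and $|\xi'-\xi^p|<1$. Let $\cY_h\subseteq\cT_h$ consist of the pairs for which there is a $c\in\Cp$ such that
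\begin{equation}\label{Y}
\text{the sequence }\ p^{-s}\big(H_s(\xi)-cH_{s-1}(\xi')\big),\ s\geq1,\ \text{ is bounded.}
\end{equation}

\begin{proposition}\label{strata}
{\bf (a)} The number $c$ in \eqref{Y} is unique and nonzero; denote it by $\cF(\xi,\xi')$. The set $\cY_h$ is a smooth closed analytic subvariety of $\cT_h$ of codimension $h-1$, and $\cF$ is analytic on $\cY_h$.\\
{\bf (b)} We have $\cY_1=\cT_1$. On this set $\cF(\xi,\xi')=\lim_sH_s(\xi)/H_{s-1}(\xi')$, and $\cF(\xi,\xi')=F(\xi)/F(\xi')$ when $\xi\in{\mathcal D}$.
\end{proposition}

Thus on $\cT_1$ the function $\cF$ is the analytic continuation of $F(\Lambda)/F(\Lambda')$. To pass from $\cT_1$ to the other strata we use Laurent expansions, as one does for a supersingular disc.

Let $W\subseteq\Cp$ be the ring of Witt vectors of $\Fb$, and let $K\subseteq\Cp$ be a finite extension of $W[1/p]$. Let $\cE_K$ be the field of series $\sum_{i\in\Z}g_iz^i$ over $K$ with bounded coefficients tending to $0$ as $i\to-\infty$. It is complete for the norm $|g|_0=\sup_i|g_i|$. Let $\cA$ be the open unit disc with finitely many closed subdiscs, defined over $K$, removed. A bounded $K$-analytic function on $\cA$ has a Laurent expansion near $|z|=1$, which lies in $\cE_K$. An {\it arc at\/} $\lambda\in\Fb^N$ is a $K$-analytic map $(\xi(z),\xi'(z))$ from such an $\cA$ to the residue class of $(\lambda,\lambda^p)$ whose expansion satisfies
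\[ |H_1(\xi)|_0=1,\qquad|\xi'-\xi^p|_0<1. \]
In other words, the boundary of the arc is an $\cE_K$-valued point of $\cT_1$. (We do not require the map to extend past $|z|=1$.) The value of $\cF$ at this point is a Laurent series
\[ \cF_\partial(z)=\lim_sH_s(\xi)/H_{s-1}(\xi')\in\cE_K. \]
We say that $F(\Lambda)/F(\Lambda')$ {\it continues along the arc\/} if $\cF_\partial$ is the expansion of an analytic function on $\cA$.

\begin{theorem}\label{arcs}
For an arc at a point of height $h<\infty$ the following are equivalent.\\
{\bf (i)} The series $\cF_\partial$ converges on some annulus $\delta<|z|<1$.\\
{\bf (ii)} The image of the arc lies in $\cY_h$.\\
{\bf (iii)} The ratio $F(\Lambda)/F(\Lambda')$ continues along the arc.\\
In this case the continuation is $z\mapsto\cF(\xi(z),\xi'(z))$. In particular, its value at a point does not depend on the arc used to reach that point.
\end{theorem}

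We can now state the main theorem.

\begin{theorem}\label{main}
Let $0\neq\lambda\in\Fq^N$ and $h=h(\lambda)$. The function $P_\lambda(t)$ has no reciprocal pole of $q$-ordinal $<\mu+1$. If $h=\infty$ it has no such reciprocal zero. If $h<\infty$ it has $h$ such reciprocal zeros, counted with multiplicity, all of $q$-ordinal $\mu+1-1/h$. They are exactly the numbers
\begin{equation}\label{formula}
q^\mu\prod_{i=0}^{a-1}\cF(\xi^{(i)},\xi^{(i+1)}),
\end{equation}
where $\xi^{(0)}$ lifts $\lambda$, $\xi^{(a)}=\xi^{(0)}$, and $(\xi^{(i)},\xi^{(i+1)})\in\cY_h$ for all $i$. For each of these zeros the $\xi^{(i)}$ can be chosen so that every pair $(\xi^{(i)},\xi^{(i+1)})$ lies on an arc along which $F(\Lambda)/F(\Lambda')$ continues.
\end{theorem}

The formula of \cite[Theorem 1.16]{AS1} is the case $h=1$, $\xi^{(i)}=\hat\lambda^{p^i}$.

{\it Example.} When $q=p$, the roots in question are the values of $p^\mu\cF$ at the points of $\cY_h$ over $\lambda$ that lie on the diagonal $\xi'=\xi$. For a supersingular plane cubic with $p+1$ points, $\cF$ takes the values $\pm\sqrt{-p}$ there. For a quintic threefold or a cubic fourfold of height $h$, singular or not, one obtains the $h$ roots of ordinal $1-1/h$ or $2-1/h$, respectively.

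The Hasse domain omits a hypersurface of the parameter space. The next result shows that \eqref{formula} omits only a smaller set, and that the second variable cannot be avoided.

\begin{corollary}\label{boundary}
Suppose $d\geq3$. The points of infinite height form a closed subset of $\Fb^N$ of codimension at least $2$. For $2\leq h<\infty$, no point $(\xi,\xi^p)$ lies in $\cY_h$. There is no $\delta<1$ such that $F(\Lambda)/F(\Lambda^p)$ extends analytically to the set $\{|\Lambda|\leq1,\ |H_1(\Lambda)|\geq\delta\}$.
\end{corollary}

One would like the same description of the roots of minimal $p$-divisibility for every $\lambda$. This is false as soon as the ordinal reaches $\mu+1$, even for smooth hypersurfaces.

\begin{proposition}\label{fermat}
Let $q=p\equiv2\pmod3$ and let $X_\lambda$ be the Fermat cubic fourfold, so that $\mu=1$ and every reciprocal root is $\pm p^2$. There is a lifting $\xi^{(0)}$ of $\lambda$ with the following property. For each cube root of unity $\zeta$, the ratio $F(\Lambda)/F(\Lambda')$ continues along some arc through $(\xi^{(0)},\xi^{(0)})$ and takes the value $-p\zeta$ at that point.
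\end{proposition}

At this fiber the continuation is therefore many-valued, and the product formula produces numbers that are not roots.

After fixing notation in Section 2, we use Dwork's Frobenius operator in Section 3 to obtain a recursion for unit multiples of the $H_s$. Section 4 derives Proposition \ref{strata} from the recursion, and Section 5 proves Theorem \ref{arcs} by a convexity argument. In Section 6 we construct the required arcs and liftings from a formal group. Section 7 treats the zeta function and completes the proofs. Of the results of \cite{AS1} we use only the trace formula and its accompanying estimate.

\section{Notation}

We normalize by $\ord p=1$ and $|p|=1/p$. For a vector or a sequence, $|\cdot|$ is the supremum of the absolute values of the entries. Powers of vectors are taken coordinatewise. The field $K$, with ring of integers $\cO_K$, will be enlarged when necessary. We write $\Q_q$ for the unramified extension of $\Q_p$ of degree $a$.

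Put $R=\Z_p[\Lambda_1,\dots,\Lambda_N]$ and $\partial_j=\partial/\partial\Lambda_j$. A superscript $\sigma$ means that $\Lambda$ is replaced by $\Lambda^p$. For $g\in R$ the numbers $g(\hat\lambda^{p^k})$, $k\in\Z$, are conjugate, so they have the same ordinal.

Put ${\bf a}_j^+=({\bf a}_j,1)$, $\be=(1,\dots,1,\mu+1)$, and
\[ U=\{u\in(\Z_{>0})^{n+2}\mid u_0+\dots+u_n=du_{n+1}\}. \]
The coordinate $u_{n+1}$ takes its least value $\mu+1$ only at $\be$, and it equals $\mu+2$ exactly at the points $\be+{\bf a}_j^+$.

For a Laurent series $g=\sum g_iz^i$ put $|g|_\epsilon=\sup_i|g_i|p^{-i\epsilon}$. Suppose $g\ne0$ converges and is bounded for $0<\ord z\leq\epsilon_0$. Then $\log|g|_\epsilon$ is a continuous convex function on $[0,\epsilon_0]$. For rational $\epsilon\in(0,\epsilon_0]$, the number $|g|_\epsilon$ is the maximum of $|g|$ on the circle $\ord z=\epsilon$, and this norm is multiplicative.

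We shall often use the following estimate. If $|\xi|,|\eta|\leq1$ and $|\xi-\eta|\leq p^{-\epsilon}$ with $\epsilon>0$, then
\begin{equation}\label{power}
|\xi^{p^j}-\eta^{p^j}|\leq p^{-j}/\epsilon\quad\text{for all }j\geq0.
\end{equation}
It follows from the binomial theorem, since $|\binom{p^j}{k}|\leq kp^{-j}$ and $kp^{-k\epsilon}\leq1/\epsilon$ for $k\geq1$.

\section{$p$-adic estimates}

We use Dwork's splitting function in the form given in \cite[Section 3]{AS1}. Let $\gamma_0$ be a zero of $\sum_it^{p^i}/p^i$ of ordinal $1/(p-1)$ and put $\varpi=\gamma_0^{p-1}$. Then $\varpi/p$ is an integral zero of a restricted power series over $\Z_p$ congruent to $1+t$ modulo $p$, so $\varpi/p\in-1+p\Z_p$. If ${\rm AH}(t)\in\Z_p[[t]]$ is the Artin-Hasse series, then $\theta(t)={\rm AH}(\gamma_0t)$ equals $\hat\theta(t)/\hat\theta(t^p)$, where
\[ \hat\theta(t)=\exp\Big(\sum_{i\geq0}c_i(\gamma_0t)^{p^i}\Big),\qquad
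c_i=\sum_{k\leq i}\frac{\gamma_0^{p^k-p^i}}{p^k}=-\sum_{k>i}\frac{\gamma_0^{p^k-p^i}}{p^k}. \]
Here $c_i\in\Q_p$ and $\ord c_i\geq p^i-i-1$. Thus $c_0=1$, $c_1\in\Z_p$, and $c_i\in p\Z_p$ for $i\geq2$.

Put $y_j=\gamma_0\Lambda_jx^{{\bf a}_j^+}$, $y=\sum_jy_j$, and $\theta(\Lambda,x)=\prod_j\theta(\Lambda_jx^{{\bf a}_j^+})$, and define $\hat\theta(\Lambda,x)$ likewise. For $u\in U$ put $m_u=\gamma_0^{u_{n+1}}x^u$. Let $M$ be the module of all formal sums $\eta=\sum_{u\in U}\eta_um_u$ with $\eta_u\in R$, and write $\langle\eta\rangle=\eta_\be$. Let $\psi$ be the $R$-linear operator sending $x^u$ to $x^{u/p}$ if $p\mid u$ and to $0$ otherwise. Define
\[ C=p^{-\mu-1}\psi\circ\theta(\Lambda,x),\qquad C_s=C^{\sigma^{s-1}}\cdots C^\sigma C. \]
Multiplication by $\theta(\Lambda,x)\in\Z_p[[y_1,\dots,y_N]]$ preserves $M$, and $\psi(m_{pu})=\varpi^{u_{n+1}}m_u$. Hence row $u$ of the matrix of $C$ has finitely many nonzero entries, all in $p^{u_{n+1}-\mu-1}R$. In particular
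\begin{equation}\label{image}
CM\subseteq Rm_\be+p\sum_jRm_{\be+{\bf a}_j^+}+p^2M.
\end{equation}
Since $C_s=p^{-s(\mu+1)}\hat\theta(\Lambda^{p^s},x)^{-1}\circ\psi^s\circ\hat\theta(\Lambda,x)$ and $\be$ is the least element of $U$,
\begin{equation}\label{coefficient}
\langle C_s\eta\rangle=p^{-s(\mu+1)}\big\langle\psi^s\big(\hat\theta(\Lambda,x)\eta\big)\big\rangle.
\end{equation}

We apply this to the element
\[ \omega=m_\be\,\frac{\exp(y+c_1y^p)}{\hat\theta(\Lambda,x)}
=m_\be\exp\Big(c_1\Big(y^p-\sum_jy_j^p\Big)-\sum_{i\geq2}c_i\sum_jy_j^{p^i}\Big). \]
The last exponent lies in $p\Z_p[[y_1,\dots,y_N]]$ and has no constant term. As $p^k/k!\in p\Z_p$ for $k\geq1$, we have $\omega\in m_\be+pM$ and $\langle\omega\rangle=1$. (The term $c_1y^p$ is needed only for $p=2$.) Put $b_s=\langle C_s\omega\rangle\in R$.

\begin{lemma}\label{bH}
We have $b_s=\kappa_sH_s$ with $\kappa_s\in\Z_p^\times$, and there is a $\kappa\in\Z_p^\times$ such that $p^{-s}(\kappa_s-\kappa)$ is bounded.
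\end{lemma}

\begin{proof}
By \eqref{coefficient}, $p^{s(\mu+1)}b_s$ is the coefficient of $x^{(p^s-1)\be}$ in
\[ \exp(y+c_1y^p)=\sum_m\tau_m\frac{y^m}{m!},\qquad\tau_m=\sum_kc_1^k\frac{(pk)!}{k!}\binom{m}{pk}. \]
Only $m=(\mu+1)(p^s-1)$ contributes. This gives $b_s=\kappa_sH_s$ with $\kappa_s=\tau_mg_s^{\mu+1}$ and $g_s=\gamma_0^{p^s-1}/(p^s)!$.

Since $\ord((pk)!/k!)=k$, we have $\tau_m\in1+p\Z_p$. Vandermonde's identity gives $|\binom mj-\binom{m'}j|\leq j|m-m'|$. As $pk\leq p^k$, it follows that $|\tau_m-\tau_{m'}|\leq|m-m'|$. Finally
\[ g_s/g_{s-1}=(\varpi/p)^{p^{s-1}}\Big/\prod_{0<j<p^s,\ p\nmid j}j \]
lies in $\Z_p^\times$, and for $s\geq3$ its numerator and denominator are both congruent to $(-1)^p$ modulo $p^s$. Hence the $\kappa_s$ are units and $p^{-s}(\kappa_s-\kappa_{s-1})$ is bounded.
\end{proof}

We may therefore replace $H_s$ by $b_s$ in the definitions of $h(\lambda)$, $\cY_h$, $\cF$, and $\cF_\partial$.

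By \eqref{image} there is an $R$-linear operator $D$ on $M$ such that
\begin{equation}\label{rankone}
C\eta=\langle C\eta\rangle\omega^\sigma+pD\eta,\qquad\langle D\eta\rangle=0.
\end{equation}
Put $D_s=D^{\sigma^{s-1}}\cdots D$. Induction on $s$, using $C_s=C_{s-1}^\sigma C$, gives
\begin{equation}\label{iterate}
C_s\eta=\sum_{i=1}^sp^{i-1}\langle C^{\sigma^{i-1}}D_{i-1}\eta\rangle(C_{s-i}\omega)^{\sigma^i}+p^sD_s\eta.
\end{equation}
Define $v_i=\langle C^{\sigma^{i-1}}D_{i-1}\omega\rangle\in R$. Taking $\eta=\omega$ we obtain the basic recursion
\begin{equation}\label{recursion}
b_0=1,\qquad b_s=\sum_{i=1}^sp^{i-1}v_i\,b_{s-i}^{\sigma^i}\quad(s\geq1).
\end{equation}
For $\mu=0$, recursions of this shape appear in \cite{V}. It follows from \eqref{recursion} that the $v_i$ are homogeneous and that
\begin{equation}\label{modp}
b_s\equiv v_1^{1+p+\dots+p^{s-1}}\pmod p.
\end{equation}

\begin{proposition}\label{independent}
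Let $\lambda\in\Fb^N$. Then $h=h(\lambda)$ equals $\inf\{i\mid v_i(\lambda)\neq0\}$. If $h<\infty$, the vectors $p^{1-s}(\partial_jb_s(\hat\lambda))_{j=1}^N$, $1\leq s<h$, lie in $W^N$ and are linearly independent modulo $p$.
\end{proposition}

\begin{proof}
If $p\mid v_i(\hat\lambda)$ and $p^i\mid b_i(\hat\lambda)$ for $1\leq i<s$, then \eqref{recursion} gives $b_s(\hat\lambda)\equiv p^{s-1}v_s(\hat\lambda)\pmod{p^s}$. The first assertion follows by induction.

Let $M_W$ be defined like $M$, with coefficients in $W$. For $1\leq s<h$, equation \eqref{iterate} shows that
\[ \chi_s(\eta)=p^{1-s}\langle C_s(\hat\lambda)\eta\rangle \]
is a linear form from $M_W$ to $W$. It also shows that $\omega_k=p^{-k}(C_k\omega)(\hat\lambda^{1/p^k})$ lies in $M_W$ for $0\leq k<h$. The same holds with $\lambda$ replaced by $\lambda^{1/p}$, so $p\omega_k\in C(\hat\lambda^{1/p})M_W$ for $1\leq k<h$. By \eqref{image}, $\omega_k$ is then congruent modulo $p$ to a linear combination of $m_\be$ and the $m_{\be+{\bf a}_j^+}$.

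Now $\chi_s(\omega_k)=p^{1-s-k}b_{s+k}(\hat\lambda^{1/p^k})$. This is divisible by $p$ if $s+k<h$ and is a unit if $s+k=h$. Hence the matrix $(\chi_s(\omega_k))_{1\leq s,k<h}$ is invertible modulo $p$, while $\chi_s(m_\be)\equiv\chi_s(\omega_0)\equiv0$. It follows that the matrix $(\chi_s(m_{\be+{\bf a}_j^+}))_{s,j}$ has rank $h-1$ modulo $p$. Finally, differentiating \eqref{coefficient} with $\eta=\omega$ gives
\[ \partial_jb_s=\big\langle C_s\big(\gamma_0x^{{\bf a}_j^+}(1+pc_1y^{p-1})\omega\big)\big\rangle, \]
so $p^{1-s}\partial_jb_s(\hat\lambda)$ lies in $W$ and is congruent to $\chi_s(m_{\be+{\bf a}_j^+})$ modulo $p$.
\end{proof}

In particular a finite height is at most $N+1$. Proposition \ref{independent} is an analogue, valid also for singular fibers, of the smoothness of the finite height strata for K3 surfaces \cite{O}.

\section{Division with remainder}

Put $\ell_s=p^{-s}b_s$ and regard $\ell=(\ell_0,\ell_1,\dots)$ as a row vector. Let $\sP(\Lambda)$ be the upper triangular matrix indexed by $\N$ with diagonal entries $p$ and with $(k,k+i)$-entry $-v_i(\Lambda^{p^k})$ for $i\geq1$. By \eqref{recursion}, $p\sP^{-1}$ is the upper triangular matrix with $(k,k+s)$-entry $\ell_s(\Lambda^{p^k})$. Its first row is $\ell$, so
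\begin{equation}\label{row}
\ell(\Lambda)\sP(\Lambda)=(p,0,0,\dots).
\end{equation}
Suppose $|\xi|,|\eta|\leq1$ and $|\xi-\eta|\leq p^{-\epsilon}$ with $0<\epsilon\leq1$. Row $k$ of $\sP(\xi)-\sP(\eta)$ has norm at most $p^{-k}/\epsilon$ by \eqref{power}, and $|\ell_k(\eta)|\leq p^k$. Hence
\begin{equation}\label{near}
|\ell(\eta)\sP(\xi)|\leq1/\epsilon.
\end{equation}
From now on $y=(y_0,y_1,\dots)$ denotes a sequence. The shift $Jy=(0,y_0,y_1,\dots)$ satisfies
\begin{equation}\label{shift}
(Jy)\sP(\xi)=J\big(y\sP(\xi^p)\big).
\end{equation}

The next lemma is a form of the Weierstrass division used by Honda \cite{Ho}.

\begin{lemma}\label{division}
Let $\cO$ be a $\Z_p$-algebra that is complete and separated with respect to a nonzerodivisor $\vartheta$ dividing $p$. Let $\xi\in\cO^N$ satisfy $v_i(\xi)\in\vartheta\cO$ for $i<h$ and $v_h(\xi)\in\cO^\times$. Every $y\in\cO^\N$ has a unique expression
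\[ y=y^*\sP(\xi)+(r_0,\dots,r_{h-1},0,0,\dots),\qquad y^*\in\cO^\N,\ r\in\cO^h, \]
and $r_i\equiv y_i\pmod\vartheta$ for $i<h$.
\end{lemma}

\begin{proof}
We have $v_i(\xi^{p^k})\equiv v_i(\xi)^{p^k}\pmod p$. So modulo $\vartheta$ the first $h$ columns of $\sP(\xi)$ vanish, and the others form a triangular matrix with invertible diagonal. The map $(y^*,r)\mapsto y$ is thus bijective modulo $\vartheta$, hence bijective.
\end{proof}

Apply this to the integers of $\Cp$, with $\xi$ lifting a point of height $h<\infty$. After scaling, every bounded sequence $y$ has a quotient $y^*$ and a remainder $r$, and $|y|=\max(|y^*|,|r|)$. Since $\sP(\xi)$ acts bijectively on the space of all sequences, taking the remainder of $y\sP(\xi)$ gives an isomorphism
\begin{equation}\label{Q}
Q(\xi):=\frac{\{y\mid y\sP(\xi)\text{ is bounded}\}}{\{y\mid y\text{ is bounded}\}}\cong\Cp^h.
\end{equation}
Moreover
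\begin{equation}\label{isometry}
|y\sP(\xi)|=|y|\quad\text{if $y$ is bounded.}
\end{equation}
By \eqref{row} the sequence $\ell(\xi)$ is unbounded, and by \eqref{near} it defines a nonzero element of $Q(\hat\lambda)$, where $\lambda$ is the reduction of $\xi$. This element plays the role of the period point of Gross and Hopkins \cite{GH}.

\begin{proof}[Proof of Proposition $\ref{strata}$]
The set $\cT_h$ is the increasing union of the reduced affinoids
\[ |\Lambda|\leq1,\quad|v_i(\Lambda)|\leq p^{-\epsilon}\ (i<h),\quad|v_h(\Lambda)|=1,\quad|\Lambda'-\Lambda^p|\leq p^{-\epsilon}, \]
with $\epsilon\in\Q\cap(0,1]$. On each of them the sequence $(J\ell(\Lambda'))\sP(\Lambda)$ is bounded by $1/\epsilon$, by \eqref{near} and \eqref{shift}. Apply Lemma \ref{division} to the ring of functions of norm at most $1$. It shows that the remainder $r=(r_0,\dots,r_{h-1})$ of this sequence is analytic on $\cT_h$. The vector $r$ is nowhere zero because $\ell(\xi')$ is unbounded.

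Condition \eqref{Y} says that $\ell(\xi)-p^{-1}cJ\ell(\xi')$ is bounded. By \eqref{row} and \eqref{Q} this means $cr(\xi,\xi')=(p^2,0,\dots,0)$. Hence
\begin{equation}\label{equations}
\cY_h=\{r_1=\dots=r_{h-1}=0\},\qquad\cF=p^2/r_0.
\end{equation}

To prove smoothness we may assume $h\geq2$. Differentiating \eqref{row} shows that entry $0$ of $(\partial_j\ell)\sP$ vanishes and that entry $s\geq1$ is
\[ \sum_{k<s}b_k\Lambda_j^{p^k-1}(\partial_jv_{s-k})^{\sigma^k}\in R. \]
By \eqref{modp} this is congruent to $\partial_jv_s$ modulo $(p,v_1)$. At a Teichm\"uller point of height $h$, and for $s<h$, the same entry is $p\partial_j\ell_s$ plus a combination of the $p\partial_j\ell_k$, $k<s$, with coefficients in $W$ independent of $j$. So by Proposition \ref{independent} the differentials $dv_1,\dots,dv_{h-1}$ are independent at each point of $\Fb^N$ of height $h$.

By the last assertion of Lemma \ref{division}, it follows that $p^{-1}\ell(\xi')$ and the $\partial_j\ell(\xi')$ span $Q(\xi')$. Their shifts therefore span a space of dimension $h$ modulo bounded sequences. The operator $\partial/\partial\Lambda_j'$ is bounded on each of our affinoids and commutes with $\sP(\Lambda)$, so it commutes with taking remainders. Thus $r$ and the $\partial r/\partial\Lambda_j'$ span $\Cp^h$ at every point. By \eqref{equations}, $dr_1,\dots,dr_{h-1}$ are independent along $\cY_h$. This proves (a).

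For $h=1$ we have $\cY_1=\cT_1$, and division gives $J\ell(\xi')=y^*+p^{-1}r_0\ell(\xi)$ with $|y^*|\leq1/\epsilon$. The $b_s(\xi)$ and $b_s(\xi')$ are units by \eqref{modp}. Hence $\cF$ is a unit and
\begin{equation}\label{dwork}
|b_s(\xi)-\cF(\xi,\xi')b_{s-1}(\xi')|\leq p^{1-s}/\epsilon.
\end{equation}
This gives the limit formula. Next, \eqref{H} can be written
\[ \frac{H_s(\Lambda)}{(\Lambda_1\cdots\Lambda_{\mu+1})^{p^s-1}}=\sum_l\frac{\prod_{j\leq\mu+1}(p^s-1)(p^s-2)\cdots(p^s+l_j)}{\prod_{j>\mu+1}l_j!}\,\Lambda^l, \]
with $l$ as in \eqref{F}. These coefficients are $p$-integral and tend to those of \eqref{F}, and $l$ is determined by the $l_j$ with $j>\mu+1$. So $H_s/(\Lambda_1\cdots\Lambda_{\mu+1})^{p^s}\to F$ on ${\mathcal D}$. For $\xi\in{\mathcal D}$ we have $\xi'\in{\mathcal D}$ and $(\xi_j^p/\xi_j')^{p^{s-1}}\to1$ for $j\leq\mu+1$, which gives $\cF(\xi,\xi')=F(\xi)/F(\xi')$.
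\end{proof}

The proof of \eqref{dwork} applies equally over $\cE_K$. So for every arc the limit $\cF_\partial$ exists and has norm $1$, and there is a constant $A$ such that
\begin{equation}\label{edge}
|b_s(\xi)-\cF_\partial b_{s-1}(\xi')|_0\leq Ap^{-s}\quad\text{for all }s\geq1.
\end{equation}

\section{Proof of Theorem \ref{arcs}}

We need a lower bound for the growth of a sequence. Write $\|y\|_s=\max_{k\leq s}|y_k|$.

\begin{lemma}\label{growth}
Let $\xi$ lift a point of height $h<\infty$. Suppose $\|y\|_s>|y\sP(\xi)|$, and let $j$ be the least index with $|y_j|=\|y\|_s$. Then
\[ \|y\|_{s+h}\geq\|y\|_s\big/\max\big(|p|,|v_1(\xi)|^{p^j},\dots,|v_{h-1}(\xi)|^{p^j}\big). \]
\end{lemma}

\begin{proof}
Entry $j+h$ of $y\sP(\xi)$ is $py_{j+h}-\sum_{k<j+h}y_kv_{j+h-k}(\xi^{p^k})$. The term involving $y_j$ has absolute value $\|y\|_s$. The earlier terms and the whole sum are smaller. So some term involving $y_k$, $j<k\leq j+h$, has absolute value at least $\|y\|_s$. The coefficient of $y_k$ in that term is bounded by the stated maximum.
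\end{proof}

For $\xi=\hat\lambda$ the maximum is $|p|$. Hence
\begin{equation}\label{gap}
\text{if $y\sP(\hat\lambda)$ is bounded and $|y_s|=o(p^{s/h})$, then $y$ is bounded.}
\end{equation}

Fix an arc at a point $\lambda$ of height $h<\infty$, and a rational $\epsilon_0\in(0,1]$ such that $\cA$ contains the annulus $0<\ord z\leq\epsilon_0$. By convexity there is a $\beta\in(0,1]$ with
\begin{equation}\label{beta}
|\xi-\hat\lambda|_\epsilon,\ |\xi'-\hat\lambda^p|_\epsilon\leq p^{-\beta\epsilon}\quad\text{for }0\leq\epsilon\leq\epsilon_0.
\end{equation}
For $c\in\Cp$ and $\ord z=\epsilon\in(0,\epsilon_0]$, put $y(z,c)=\ell(\xi(z))-p^{-1}cJ\ell(\xi'(z))$. By \eqref{near} and \eqref{shift},
\begin{equation}\label{yz}
|y(z,c)\sP(\hat\lambda)|\leq\max(1,p|c|)/(\beta\epsilon).
\end{equation}

Clearly (iii) implies (i). Assume (i), say $\cF_\partial$ converges for $0<\ord z\leq\epsilon_1$ with $\epsilon_1\leq\epsilon_0$ rational. The series $b_s(\xi)-\cF_\partial b_{s-1}(\xi')$ are bounded in the norm $|\cdot|_{\epsilon_1}$ independently of $s$. By \eqref{edge} and convexity, after increasing $A$,
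\[ |b_s(\xi)-\cF_\partial b_{s-1}(\xi')|_\epsilon\leq Ap^{-s(1-\epsilon/\epsilon_1)}\quad\text{for }0\leq\epsilon\leq\epsilon_1. \]
If $0<\ord z<\epsilon_1/h$, then \eqref{gap} and \eqref{yz} show that $y(z,\cF_\partial(z))$ is bounded, so $(\xi(z),\xi'(z))\in\cY_h$. The equations \eqref{equations} thus hold on an annulus, hence on all of $\cA$. This proves (ii).

Now assume (ii) and put $g(z)=\cF(\xi(z),\xi'(z))$. It remains to show that the expansion of $g$ is $\cF_\partial$. The function $g$ is analytic and has no zeros. A single term of its expansion therefore dominates throughout $0<\ord z\leq\epsilon_0$, and $g$ is bounded there. The sequence $y(z,g(z))$ is bounded, so \eqref{isometry} and \eqref{yz} give a constant $A_1$ with
\begin{equation}\label{inside}
|b_{s+1}(\xi)-gb_s(\xi')|_\epsilon\leq A_1p^{-s}/\epsilon\quad\text{for }s\geq0,\ 0<\epsilon\leq\epsilon_0.
\end{equation}

Suppose $\delta=|g-\cF_\partial|_0>0$. Fix $k$ with $p^{-k}<\delta$. By truncating $\cF_\partial$, choose a series $g_k$ with finitely many negative powers such that $|g_k-\cF_\partial|_0\leq p^{-k}$. The series $b_{s+1}(\xi)-g_kb_s(\xi')$ are bounded in the norm $|\cdot|_{\epsilon_0}$ independently of $s$. By \eqref{edge}, their norm $|\cdot|_0$ is at most $p^{-k}$ for large $s$. Using convexity and continuity, we can choose an integer $m$ so large that, with $\epsilon=p^{-m}\le\epsilon_0$,
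\[ |g-g_k|_\epsilon\geq\delta/2\quad\text{and}\quad|b_{s+1}(\xi)-g_kb_s(\xi')|_\epsilon\leq2p^{-k}\ \text{ for all }s\geq m. \]
Comparison with \eqref{inside} gives $|b_s(\xi')|_\epsilon\leq(2/\delta)\max(2p^{-k},A_1p^{m-s})$ for $s\geq m$. For $s<m$ we have trivially $|\ell_s(\xi')|_\epsilon\leq p^m$. Hence
\begin{equation}\label{upper}
\|\ell(\xi'(z))\|_{m+k}\leq A_2p^m\quad\text{whenever }\ord z=p^{-m},
\end{equation}
with $A_2$ independent of $k$ and $m$.

On the other hand, the reduction of $v_1(\xi')$ is a nonzero element of $\Fb[[z]]$, say of order $e$. By \eqref{modp}, $b_m(\xi')$ has a unit coefficient in some degree at most $ep^m$. So there is a $z$ with $\ord z=p^{-m}$ and $|\ell_m(\xi'(z))|\geq p^{m-e}$. Apply Lemma \ref{growth} to the point $\xi'(z)$ and the sequence $\ell(\xi'(z))$, with $s\geq m$. Its hypothesis holds by \eqref{row}. Since $|\ell_j|\leq p^j$, the index $j$ is at least $m-e$. By \eqref{beta} the maximum in the lemma is then at most $\vartheta=p^{-\beta p^{-e}}<1$. Therefore
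\[ \|\ell(\xi'(z))\|_{m+k}\geq p^{m-e}\vartheta^{-\lfloor k/h\rfloor}. \]
For large $k$ this contradicts \eqref{upper}. So $g=\cF_\partial$, which proves (iii) and the last assertions of Theorem \ref{arcs}.

\section{Construction of arcs}

Put $\log_\Lambda(X)=\sum_s\ell_s(\Lambda)X^{p^s}$. The recursion \eqref{recursion} says that
\[ \log_\Lambda(X)=X+\sum_{i\geq1}\frac{v_i}{p}\log_{\Lambda^{p^i}}(X^{p^i}). \]
By Hazewinkel's functional equation lemma \cite[Section 2.2]{Ha}, $\log_\Lambda$ is the logarithm of a one-dimensional formal group law $\cG_\Lambda$ over $R$. This law is $p$-typical. So by \cite[Appendix A2]{R} there are $V_i\in R$ with
\begin{equation}\label{V}
p\ell_s=V_s+\sum_{0<j<s}\ell_jV_{s-j}^{p^j},
\end{equation}
and $[p](X)$ is congruent modulo $p$ to the sum, in $\cG_\Lambda$, of the $V_iX^{p^i}$, $i\geq1$.

Fix $\lambda$ of height $h<\infty$. At $\hat\lambda$, the $\ell_j$ and $p\,d\ell_j$ are integral for $j<h$. Induction in \eqref{V} then gives $V_s\equiv p\ell_s$ for $s\leq h$ and $dV_s\equiv p\,d\ell_s$ for $s<h$, modulo $p$ at $\hat\lambda$. Thus $\cG_\lambda$ has height $h$, and by Proposition \ref{independent} the differentials $dV_1,\dots,dV_{h-1}$ are independent at $\lambda$. Choose $I\subseteq\{1,\dots,N\}$ such that
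\begin{equation}\label{coordinates}
V_1,\dots,V_{h-1},\qquad\Lambda_j-\hat\lambda_j\quad(j\in I)
\end{equation}
are coordinates on $W[[\Lambda-\hat\lambda]]$. The same $I$ serves for all conjugates of $\lambda$.

Let $S$ be a complete noetherian local $W$-algebra with residue field $\Fb$. Two formal group laws over $S$ that lift $\cG_\lambda$ are {\it equivalent\/} if there is an isomorphism between them reducing to $X$. By Lubin and Tate \cite{LT2}, the functor of equivalence classes is represented by a power series ring over $W$ in $h-1$ variables.

\begin{lemma}\label{versal}
Given a lifting $G$ of $\cG_\lambda$ to $S$ and liftings $\xi_j\in S$ of $\lambda_j$ for $j\in I$, there is exactly one lifting $\xi\in S^N$ of $\lambda$ with these coordinates such that $\cG_\xi$ is equivalent to $G$.
\end{lemma}

\begin{proof}
The rule $\xi\mapsto(\cG_\xi,(\xi_j)_{j\in I})$ is a map between functors represented by power series rings in $N$ variables. It suffices to show that it is injective on tangent spaces. Let $\xi=\lambda+\varepsilon w$ over $\Fb[\varepsilon]$, where $\varepsilon^2=0$. Then
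\[ [p](X)\equiv\varepsilon\sum_{i<h}dV_i(w)X^{p^i}\pmod{X^{p^h}}. \]
If $\cG_\xi$ is equivalent to the constant lifting, then $X^{p^h}$ divides $[p](X)$, so $dV_i(w)=0$ for $i<h$. If also $w_j=0$ for $j\in I$, then $w=0$.
\end{proof}

We also use Lubin's quotient construction (\cite[Section 1]{L}; see also \cite{Str}). Suppose $S$ is a domain, $G$ lifts $\cG_\lambda$, and $\Gamma$ is a finite group of points of $G$ in the maximal ideal of $S$. Then $\prod_{w\in\Gamma}G(X,w)$ is a homomorphism from $G$ to a formal group law $G/\Gamma$ over $S$, and every homomorphism vanishing on $\Gamma$ factors through it. This homomorphism reduces to $X^{|\Gamma|}$.

Call a point $(\xi,\xi')\in\cT_h$ with coordinates in some $K$ an {\it isogeny point\/} if there is a homomorphism $\phi:\cG_\xi\to\cG_{\xi'}$ over $\cO_K$ reducing to $X^p$.

\begin{lemma}\label{isogeny}
An isogeny point lies in $\cY_h$, and $\cF(\xi,\xi')=p/\phi'(0)$.
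\end{lemma}

\begin{proof}
We have $\log_{\xi'}(\phi(X))=\phi'(0)\log_\xi(X)$, so $\phi'(0)\neq0$. By \eqref{power}, applied with the Gauss norm, the series $\log_{\xi'}(\phi(X))-\log_{\xi'}(X^p)$ has bounded coefficients. Its coefficient of $X^{p^s}$ is $\phi'(0)\ell_s(\xi)-\ell_{s-1}(\xi')$.
\end{proof}

\begin{proposition}\label{access}
Every isogeny point over $\lambda$ lies on an arc with image in $\cY_h$. These arcs can be chosen so that the reduction of $\xi(z)$ in $\Fb[[z]]^N$ is the same for all of them.
\end{proposition}

\begin{proof}
For $h=1$ take a constant arc. Let $h\geq2$, and let $(\eta,\eta')$ be an isogeny point with homomorphism $\phi$. As in the theory of the canonical subgroup \cite[Chapter 3]{K}, we work with the equation of a point of order $p$. Write
\[ [p](X)=pXE_1(X)+V_1X^p+X^{p+1}E_2(X),\qquad E_1,E_2\in R[[X]],\quad E_1(0)=1. \]
The kernel of $\phi$ has order $p$. Let $w_0\in K$ generate it, and choose $\pi\in K$ with $\pi^{p-1}=p$. Since $|V_1(\eta)|<1$, the term $pX$ dominates $[p](X)$ for $0<|X|\leq|\pi|$. So $z_0=\pi/w_0$ lies in the annulus $\cA=\{|\pi|<|z|<1\}$.

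The complete local domain $S=\cO_K[[z,w]]/(zw-\pi)$ consists of analytic functions on $\cA$. Let ${\mathfrak p}$ be the ideal generated by $w$ and the maximal ideal of $\cO_K$. Then $S\to S/{\mathfrak p}=\Fb[[z]]$ is reduction of the Laurent expansion. Give each coordinate \eqref{coordinates} other than $V_1$ its value at $\eta$. Then the equation $[p](w)=0$ becomes
\[ V_1=-z^{p-1}E_1(w)-wE_2(w), \]
whose right-hand side lies in $(z,w)S[[V_1]]$. It has a unique solution in the maximal ideal of $S$, and likewise after specializing to $z_0$. We obtain $\xi(z)\in S^N$ with $\xi(z_0)=\eta$, such that $w$ has order $p$ on $\cG_{\xi(z)}$. Modulo ${\mathfrak p}$ we have $V_1=-z^{p-1}$ and the other coordinates vanish. So the reduction of $\xi(z)$ is independent of $\eta$. Also $|H_1(\xi)|_0=1$, because $V_1=b_1$.

Let $G'$ be the quotient of $\cG_{\xi(z)}$ by the group generated by $w$. Modulo ${\mathfrak p}$ the quotient map is $X^p$, so $G'\equiv\cG_{\xi(z)^p}$. By Lemma \ref{versal} at $\lambda^p$, there is a $\xi'(z)\in S^N$ with $\xi'_j(z)=\eta'_j$ for $j\in I$ and $\cG_{\xi'(z)}$ equivalent to $G'$. Uniqueness in that lemma over $S/{\mathfrak p}$ gives $\xi'\equiv\xi^p\pmod{\mathfrak p}$, so $(\xi,\xi')$ is an arc. At $z_0$ the map $\phi$ induces an equivalence of $G'$ with $\cG_{\eta'}$, so uniqueness over $\cO_K$ gives $\xi'(z_0)=\eta'$. Every point of $\cA$ algebraic over $K$ maps to an isogeny point. By Lemma \ref{isogeny} and continuity, the arc lies in $\cY_h$.
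\end{proof}

\begin{lemma}\label{chain}
Suppose $\phi:\cG_\xi\to\cG_\eta$ is a homomorphism over $\cO_K$ reducing to $X^{p^k}$, where $k\geq1$ and $\xi,\eta$ lift $\lambda,\lambda^{p^k}$. There are $\xi=\xi^{(0)},\xi^{(1)},\dots,\xi^{(k)}=\eta$ such that each $(\xi^{(i)},\xi^{(i+1)})$ is an isogeny point and $\prod_{i<k}\cF(\xi^{(i)},\xi^{(i+1)})=p^k/\phi'(0)$.
\end{lemma}

\begin{proof}
The kernel of $\phi$ has order $p^k$. A composition series factors $\phi$ into $k$ quotient maps reducing to $X^p$, followed by an equivalence. Apply Lemma \ref{versal} to the intermediate quotients, and then Lemma \ref{isogeny}.
\end{proof}

The last ingredient is the canonical lifting of Lubin-Tate theory (compare Gross \cite{G}).

\begin{proposition}\label{cycle}
If $\lambda\in\Fq^N$ has finite height, then for some $j$ there is a lifting $\xi\in\cO_K^N$ of $\lambda^{p^j}$ such that $\cG_\xi$ has an endomorphism reducing to $X^q$.
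\end{proposition}

\begin{proof}
Over $\Fb$ all formal group laws of height $h$ are isomorphic, and their endomorphism ring is the maximal order in a central division algebra of dimension $h^2$ over $\Q_p$ \cite[Chapter III]{Fr}. For $\cG_\lambda$, choose a maximal subfield $L$ of this algebra containing the endomorphism $X^q$, and embed $L$ in some $K$. By \cite{LT1} there is a formal group law $G$ over $\cO_L$ with an action of $\cO_L$, whose reduction $\bar G$ has height $[L:\Q_p]=h$.

By the Skolem-Noether theorem there is a nonzero $\cO_L$-equivariant homomorphism $\cG_\lambda\to\bar G$ over $\Fb$. It has the form $f(X^{p^j})$, where $f:\cG_{\lambda^{p^j}}\to\bar G$ is an isomorphism. Since $X^{p^j}$ commutes with $X^q$, the map $f$ carries the endomorphism $X^q$ of $\cG_{\lambda^{p^j}}$ to the reduction of an endomorphism of $G$. Change the coordinate of $G$ by a lifting of $f$ and apply Lemma \ref{versal}.
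\end{proof}

\section{Zeta functions}

Let $0\neq\lambda\in\Fq^N$. Let $B_i$ be the matrix indexed by $\Z/a\Z$ with $(k,k+i)$-entry $v_i(\hat\lambda^{p^k})$ and all other entries $0$. Conjugation by ${\rm diag}(1,X,\dots,X^{a-1})$ turns
\begin{equation}\label{B}
p-\sum_{i\geq1}X^iB_i
\end{equation}
into a matrix $B(T)$ of power series in $T=X^a$. Put $\Delta(T)=\det B(T)$.

\begin{proposition}\label{zeta}
The function $P_\lambda(q^{-\mu-1}T)/\Delta(T)$ has no zeros or poles in the disc $|T|<1$.
\end{proposition}

\begin{proof}
Dwork's operator on the span of the $x^u$, $u\in U$, is $\alpha=q^{\mu+1}C_a(\hat\lambda)$. By \cite[Equation (7.12) and Proposition 7.13(b)]{AS1}, the function $P_\lambda(qt)/\det(1-t\alpha)$ is a quotient of entire functions whose reciprocal zeros all have $q$-ordinal at least $\mu+2$. This requires no hypothesis on which monomials occur; see also \cite[Equation (3.5) and Proposition 4.6]{AS2}. The Fredholm determinant is computed from principal minors, so it does not depend on the scaling of the basis. We compute it on the Banach space $M_W[1/p]$, on which $C$ and $D$ specialize to completely continuous operators. It suffices to compare $\Delta(T)$ with $\det(1-q^{-1}TC_a(\hat\lambda))$.

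Take the direct sum of copies of $M_W$ indexed by $\Z/a\Z$. Let $\tilde C$ and $\tilde D$ map summand $k$ to summand $k+1$ by $C(\hat\lambda^{p^k})$ and $D(\hat\lambda^{p^k})$. Let $\iota$ send the $k$-th basis vector of $W^a$ to $\omega(\hat\lambda^{p^k})$ in summand $k$. Let $\chi$ be the map to $W^a$ given by $\tilde C$ followed by $\langle\cdot\rangle$ on each summand. By \eqref{rankone}, $\tilde C=p\tilde D+\iota\chi$, and $\chi\tilde D^{i-1}\iota$ is the transpose of $B_i$. For $|X|<1$ the multiplicativity of Fredholm determinants \cite{Se} gives
\begin{align*}
\det\big(1-q^{-1}X^aC_a(\hat\lambda)\big)&=\det(1-p^{-1}X\tilde C)\\
&=\det(1-X\tilde D)\det\big(1-p^{-1}X\chi(1-X\tilde D)^{-1}\iota\big)\\
&=\det(1-X\tilde D)\,q^{-1}\Delta(X^a).
\end{align*}
The first factor lies in $1+XW[[X]]$, so it has no zeros in $|X|<1$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
By Proposition \ref{zeta} there are no reciprocal poles of $q$-ordinal $<\mu+1$. The reciprocal zeros in that range are the numbers $q^{\mu+1}/T$, where $T$ runs over the zeros of $\Delta$ in $|T|<1$. If $h=\infty$, then $p$ divides every $B_i$ and there are no such zeros.

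Let $h<\infty$. Then $p$ divides $B_i$ for $i<h$, and $B_h$ is invertible over $W$. In \eqref{B} the term $p$ dominates when $\ord X>1/h$, and the term $X^hB_h$ dominates when $0<\ord X<1/h$. So every zero of $\Delta$ in the disc has $q$-ordinal $1/h$.

Lemma \ref{division} shows that $Q(\hat\lambda)$ is defined over $\Q_q$. The bounded sequences over $\Q_q$ form a free module of rank $a$ over the principal ideal domain of power series in $T=J^a$ with bounded coefficients. On this module $\sP(\hat\lambda)$ acts by the matrix $B(T)$, with cokernel isomorphic to $Q(\hat\lambda)$. So the zeros of $\Delta$ in the disc are, with multiplicities, the eigenvalues of $J^a$ on $Q(\hat\lambda)$. By \eqref{Q} there are $h$ of them.

Let $\xi^{(i)}$ be as in \eqref{formula}, and put $c=\prod_i\cF(\xi^{(i)},\xi^{(i+1)})$. Each sequence $\ell(\xi^{(i)})-p^{-1}\cF(\xi^{(i)},\xi^{(i+1)})J\ell(\xi^{(i+1)})$ is bounded, hence so is $\ell(\xi^{(0)})-q^{-1}cJ^a\ell(\xi^{(0)})$. The class of $\ell(\xi^{(0)})$ in $Q(\hat\lambda)$ is nonzero, so $q/c$ is an eigenvalue of $J^a$. Thus $q^\mu c$ is one of our reciprocal zeros.

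By Proposition \ref{cycle} and Lemma \ref{chain}, after a cyclic renumbering, at least one reciprocal zero arises in this way from isogeny points. To obtain the others we show that all eigenvalues of $J^a$ are conjugate over $\Q_p$. Apply the Frobenius automorphism of $\Q_q$ to the terms of a sequence and then apply $J$. By \eqref{shift} this defines a semilinear bijection $\varphi$ of $Q(\hat\lambda)$ with $\varphi^a=J^a$. The characteristic polynomial of $J^a$ therefore lies in $\Q_p[T]$. The primary component belonging to one of its irreducible factors over $\Q_p$ is stable under $\varphi$. If this component has dimension $h'$, the determinant of $J^a$ on it has ordinal $ah'/h$ and is a norm from $\Q_q$ to $\Q_p$. Hence $h\mid h'$, so there is only one irreducible factor.

The group ${\rm Gal}(\bar\Q_p/\Q_p)$ acts continuously on $\Cp$. It preserves isogeny points, commutes with $\cF$, and sends $\lambda$ to points of the form $\lambda^{p^j}$. Conjugating the $\xi^{(i)}$ and renumbering them cyclically, we obtain each of the reciprocal zeros from isogeny points. By Proposition \ref{access} and Theorem \ref{arcs}, these points lie on arcs along which $F(\Lambda)/F(\Lambda')$ continues.
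\end{proof}

For the two remaining proofs we regard $H_s$ as a function of a form. Divide the variables into $\mu+1$ blocks of $d$. Let $E_k$ be a cubic form in the first three variables of block $k$, and let $\Pi_k$ be the product of the other variables of that block. It is immediate from \eqref{H} that
\begin{equation}\label{product}
H_s\Big(\sum_kE_k\Pi_k\Big)=\prod_kH_s(E_k),
\end{equation}
where on the right $H_s$ is the polynomial for plane cubics.

\begin{proof}[Proof of Corollary $\ref{boundary}$]
The points of infinite height are the common zeros of the homogeneous polynomials $v_i$. If this cone had codimension at most $1$, it would meet the linear space of forms $\sum_kE_k\Pi_k$ in codimension at most $1$. By Theorem \ref{main}, smooth cubics and geometrically irreducible nodal cubics have finite height. The remaining cubics have codimension at least $2$, since the nodal ones are dense in the irreducible hypersurface of singular cubics. By \eqref{product}, the form $\sum_kE_k\Pi_k$ has finite height if all the $E_k$ do and at most one of them has height $>1$. These conditions fail only in codimension at least $2$, which proves the first assertion.

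By \eqref{row} and \eqref{shift}, $(J\ell(\xi^p))\sP(\xi)=(0,p,0,\dots)$. For $h\geq2$ this says $r_1(\xi,\xi^p)=p$, so $(\xi,\xi^p)\notin\cY_h$.

By the first assertion, the hypersurface $H_1=0$ in $\Fb^N$ contains a point $\lambda$ of finite height. Choose $\eta\in W^N$ such that $H_1(\hat\lambda+z\eta)$ is nonzero modulo $p$. Then $\xi=\hat\lambda+z\eta$, $\xi'=\xi^p$ is an arc at $\lambda$. If the ratio extended to $|H_1|\geq\delta$, this arc would satisfy condition (i) of Theorem \ref{arcs}. We have just seen that it does not satisfy (ii).
\end{proof}

\begin{proof}[Proof of Proposition $\ref{fermat}$]
The two cubic Gauss sums over ${\mathbb F}_{p^2}$ are equal and have product $p^2$. So Weil's formula \cite{W} shows that the reciprocal roots over ${\mathbb F}_{p^2}$ equal $p^4$, and those over ${\mathbb F}_p$ are $\pm p^2$.

We first work with plane cubics. Let $E=x_0^3+x_1^3+x_2^3$, over $\Z_p$. Its reduction has $p+1$ points, so it has reciprocal roots $\pm\sqrt{-p}$ and height $2$. The endomorphism $\phi$ of Proposition \ref{cycle} satisfies $\phi'(0)^2=-p$, by Lemma \ref{isogeny} and Theorem \ref{main}. Hence $\phi\circ\phi=[-p]$, and so the endomorphism $[-p]$ of $\cG_E$ reduces to $X^{p^2}$. By Lemma \ref{chain} there is a cubic $E'$ such that $(E',E)$ and $(E,E')$ are isogeny points and
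\[ \cF(E',E)\cF(E,E')=-p. \]
Let $(\eta_1,\eta_1')$ and $(\eta_2,\eta_2')$ be the arcs through these two points given by Proposition \ref{access}. Translate their parameters so that both points are attained at $z=0$, and let $\cA$ be the intersection of their domains. Translation does not change the reductions of the expansions, so $\eta_1$ and $\eta_2$ still have the same reduction.

For $\zeta^3=1$ let $\zeta\cdot\eta$ be the cubic $\eta(\zeta x_0,x_1,x_2)$. Then $\zeta\cdot E=E$ and $H_s(\zeta\cdot\eta)=\zeta^{p^s-1}H_s(\eta)$. Writing $\oplus$ for the sum of forms in disjoint variables, put
\[ \xi=\eta_1\oplus(\zeta\cdot\eta_2),\qquad\xi'=\eta_2'\oplus(\zeta^p\cdot\eta_1'). \]
This is an arc at the Fermat fourfold, and $\xi(0)=\xi'(0)=E'\oplus E$ for every $\zeta$. By \eqref{product},
\[ \frac{H_s(\xi)}{H_{s-1}(\xi')}=\zeta^{p-1}\,\frac{H_s(\eta_1)}{H_{s-1}(\eta_1')}\,\frac{H_s(\eta_2)}{H_{s-1}(\eta_2')}. \]
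Let $s\to\infty$ and apply Theorem \ref{arcs} to the two arcs of plane cubics. We find that $\cF_\partial$ is the expansion of the analytic function $\zeta^{p-1}\cF(\eta_1,\eta_1')\cF(\eta_2,\eta_2')$ on $\cA$. Its value at $z=0$ is $-p\zeta^{p-1}=-p\zeta$.
\end{proof}

\end{document}
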